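# Recognizing Subgraphs of 3-Connected Planar Cubic Graphs: The Remaining Cases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that one can decide in time $O(n\log^3 n)$ whether an embedded planar graph extends to a 3-connected planar cubic graph. For 2-connected inputs, linear time suffices, whether or not the embedding is prescribed. Goetze, Jungeblut and Ueckerdt left these cases open and suspected them to be NP-complete.

We also improve all of their superlinear running times. As a result, each variant of their problem is solvable in linear time, equivalent to a matching problem in planar bipartite graphs, or NP-complete. The main tools are orientations with degree constraints and an exchange property of partial solutions along the SPQR-tree.

## 1 Introduction

A *3-augmentation* of a graph $G$ is a planar 3-regular graph $H\supseteq G$, which may have both new edges and new vertices. Every planar *subcubic* graph, that is, every planar graph of maximum degree at most 3, has one. The problem becomes interesting when $H$ has to be $k$-connected. For $k=2$, such an augmentation certifies that $G$ is 3-edge-colorable, by the Four-Color-Theorem. For $k=3$, it places $G$ in the graph of a simple 3-dimensional polytope.

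Goetze, Jungeblut and Ueckerdt [7] studied this problem in two settings. In the *fixed embedding* setting, $H$ must have an embedding that extends a given embedding $\mathcal E$ of $G$. In the *variable embedding* setting, there is no such requirement. They gave polynomial-time algorithms for $k\le2$. For $k=3$ and variable embedding they proved NP-completeness, using connected graphs with many bridges. The following was left open.

**Question 1.1.** *Can the existence of a 3-connected 3-augmentation be decided in polynomial time if the embedding is fixed, or if the input is 2-connected?*

The authors of [7] expected NP-completeness in these cases, because the two sides of every 2-edge-cut have to agree on a face through which they are joined.

**Our Results.** We answer both parts of Question 1.1 positively. To state the running times, let PLANAR MATCHING be the following problem: given a planar bipartite graph with classes $U$ and $W$, find a matching that covers $U$ or report that there is none.

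Let $M(n)$ be any time bound for this problem on $n$ vertices such that $M(n)/n$ is non-decreasing and $M(2n)=O(M(n))$. Borradaile, Klein, Mozes, Nussbaum and Wulff-Nilsen [2] compute maximum matchings in planar bipartite graphs in time $O(n\log^3n)$. So we may take $M(n)=O(n\log^3 n)$.

**Theorem 1.2.** *Let $G$ be a planar subcubic graph with $n$ vertices and an embedding $\mathcal E$. Each of the following can be computed, or shown not to exist, in the stated time.*

1. *A connected 3-augmentation extending $\mathcal E$, in time $O(n)$.*
2. *A 2-connected 3-augmentation extending $\mathcal E$, in time $O(M(n))$, and in time $O(n)$ if $G$ is connected.*
3. *A 3-connected 3-augmentation extending $\mathcal E$, in time $O(M(n))$, and in time $O(n)$ if $G$ is 2-connected.*
4. *A 2-connected 3-augmentation, in time $O(n)$.*
5. *A 3-connected 3-augmentation, in time $O(n)$, provided that $G$ is 2-connected.*

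Statements 3 and 5 are the main results. The dependence on $M(n)$ cannot be avoided.

**Theorem 1.3.** *PLANAR MATCHING reduces in linear time to the problem in Statement 2, and also to the problem in Statement 3 restricted to connected graphs.*

Table 1 shows the resulting classification.

| embedding | input | $k=1$ | $k=2$ | $k=3$ |
|---|---|---|---|---|
| fixed | arbitrary | **linear** ($n^2$) | **matching** ($n^4$) | **matching** (open) |
| fixed | connected | linear | **linear** ($n^2$) | **matching** (open) |
| fixed | 2-connected | linear | **linear** ($n^2$) | **linear** (open) |
| variable | arbitrary | linear | **linear** ($n^2$) | NP-complete |
| variable | connected | linear | **linear** ($n^2$) | NP-complete |
| variable | 2-connected | linear | **linear** ($n^2$) | **linear** (open) |

*Table 1. Finding a $k$-connected 3-augmentation. Bold entries are new, with the previous status in parentheses. The other entries are from [7]. "Matching" means equivalent to PLANAR MATCHING in the sense of Theorems 1.2 and 1.3.*

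**Previous Results.** Hartmann, Rollin and Rutter [9] considered cubic augmentation without new vertices. In their model, reaching 3-connectivity is NP-complete even for a fixed embedding. It is also NP-complete to recognize *induced* subgraphs of 3-connected planar cubic graphs, even for 2-connected inputs with a unique embedding [7]. The same holds for making a 2-connected planar or plane graph 3-connected with a given number of new edges while keeping it planar [1]. Thus several close relatives of the problems in Question 1.1 are hard. See [5] for further recent work on augmenting plane graphs.

**Remark 1.4.** We build on several earlier ideas. Assigning missing edges to faces goes back to [9]. From [7] we take the construction with one new vertex per face, wheel-extensions, and the scheme of replacing subtrees of the SPQR-tree by small gadgets. The algorithms in [7] call the general factor algorithms of Cornuéjols [4] and Sebő [12]. We use a direct orientation algorithm instead, in the spirit of the antifactor theory of Lovász [11] and Sebő [12].

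Our exchange property is a two-dimensional variant of the axiom of jump systems [3]. The key new steps are a local description of 3-connectivity (Lemma 5.2) and the proof that the exchange property survives the constraints imposed by 2-edge-cuts (Lemma 5.5).

## 2 Preliminaries

Input graphs and their augmentations are simple, and we assume $n\ge3$. Auxiliary graphs may have parallel edges but no loops. For $k\le3$, a simple cubic graph is $k$-connected if and only if it is $k$-edge-connected. The outer face plays no role, so we work on the sphere. An embedding is given by its rotation system and the facial walks of each face.

A *piece* of a subcubic graph $G$ is a component of the graph obtained by deleting all bridges. Each piece is a single vertex or is 2-connected. In the second case we call it a *block*. A *port* of a block $B$ is a vertex that has degree 2 in $B$.

**Wheel-Extensions.** Let $v$ be a vertex of degree $\ell\ge3$ in a plane multigraph. Take the prism over a cycle of length $\ell$ and subdivide each edge of one of its two $\ell$-cycles. A *wheel-extension* replaces $v$ by this graph and attaches the edges of $v$, in their cyclic order, to the subdivision vertices.

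**Observation 2.1** ([7, Section 6])**.** *For $k\le3$, wheel-extensions preserve $k$-edge-connectivity.*

**SPQR-Tree.** Let $B$ be a 2-connected planar subcubic graph. We use its SPQR-tree without Q-nodes, which has linear total size and can be computed in linear time [6, 8]. Each node $\mu$ has a skeleton $\operatorname{skel}(\mu)$ whose edges are *real* (edges of $B$) or *virtual*. Each tree edge pairs two virtual edges, and gluing the skeletons along these pairs gives $B$.

We call $\mu$ a *ring* if its skeleton is a cycle (an S-node). We call it a *core* if its skeleton is 3-connected or a bundle of at least three parallel edges (an R- or P-node). No two rings are adjacent.

The nodes whose skeletons contain a given vertex $v$ form a subtree. Each edge of this subtree accounts for two virtual edges at $v$, so
$$\deg_B(v)-2=\sum_{\mu\,:\,v\in \operatorname{skel}(\mu)}\bigl(\deg_{\operatorname{skel}(\mu)}(v)-2\bigr).$$
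Hence a port lies in only one skeleton, which is a ring. Every other vertex lies in exactly one core and has degree 3 there. It follows that cores are cubic and 3-edge-connected, that no two cores are adjacent, and that the virtual edges of a ring are pairwise disjoint.

A ring is therefore a cyclic sequence of at least two *beads*, joined by real edges, where a bead is a port or a virtual edge. An *arc* is a non-empty set of cyclically consecutive beads.

**Lemma 2.2.** *The 2-edge-cuts of $B$ are exactly the pairs of real edges of a common ring. They thus correspond to the partitions of the beads of a ring into two arcs.*

*Proof.* Every such pair is a cut. Conversely, let $\{e,e'\}$ be a cut, so that no cycle of $B-e'$ contains $e$. Let $e$ be real in $\mu$. Let $\varepsilon$ be the edge of $\operatorname{skel}(\mu)$ that equals $e'$ or represents the part of $B$ containing $e'$. Recall that each virtual edge can be replaced by a path through the part it represents.

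If $\mu$ is a core, then $\operatorname{skel}(\mu)-\varepsilon$ has a cycle through $e$, and so does $B-e'$. Hence $\mu$ is a ring.

If $\varepsilon$ is virtual, then the adjacent core stays connected when we delete the partner of $\varepsilon$ and the edge standing for $e'$. So $\varepsilon$ can be replaced by a path avoiding $e'$, which again gives a cycle through $e$ in $B-e'$. Hence $\varepsilon=e'$. ∎

For each port, we attach a new node to its ring. We call the resulting tree $T$ and identify the new nodes with the ports. The beads of a ring now correspond to its neighbors in $T$, and every edge of $T$ has exactly one ring as an endpoint.

**SPQR-Tree and Planar Embeddings.** The embeddings of $B$ arise by choosing one of two mirror images independently for each core [6]. Fix an embedding. The faces of a skeleton correspond to distinct faces of $B$, and every face of $B$ occurs in some skeleton.

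The *faces of a tree edge* $t$ are the two faces of the ring at $t$. A closed curve through these two faces and two real edges separates the parts of $B$ on the two sides of $t$. Therefore:

**(F)** A face that occurs on both sides of $t$, in a skeleton or at a port, is a face of $t$.

## 3 Orientations with Degree Constraints

An *orientation instance* is a multigraph $K$ with two kinds of vertices. A *light* vertex $x$ has a forbidden value $\varphi(x)\in\mathbb Z$. A *heavy* vertex $x$ has an integer demand $r(x)\le3$. An orientation *satisfies* $x$ if the in-degree of $x$ differs from $\varphi(x)$, or is at least $r(x)$, respectively. A *solution* is an orientation that satisfies all vertices.

**Proposition 3.1.** *A planar orientation instance of size $n$ can be solved, or shown to have no solution, in time $O(M(n))$. If all demands are at most 1, then time $O(n)$ suffices.*

We first treat instances without heavy vertices.

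**Lemma 3.2.** *Let $K$ be connected with only light vertices. For any given vertex $c$, we can find in linear time an orientation satisfying all vertices except possibly $c$. We can also find a solution, or conclude that there is none, in linear time.*

*Proof.* Root any spanning tree at $c$ and orient the non-tree edges arbitrarily. Going from the leaves to the root, each vertex $x\ne c$ orients its parent edge so as to avoid $\varphi(x)$. This *tree procedure* proves the first statement.

For the second, fix a vertex $c_0$ and process the biconnected components of $K$, including bridges, bottom-up towards $c_0$. Let $Y$ be the current component and $c$ its vertex closest to $c_0$. In the current graph $K$, every vertex $x$ of $Y-c$ has all its edges in $Y$, and $K-x$ is connected.

Suppose that for such an $x$ there is an $i$ with $0\le i<\deg(x)$ and $\varphi(x)\notin\{i,i+1\}$. Take a spanning tree in which $x$ has degree 1, and direct exactly $i$ non-tree edges into $x$. The tree procedure with root $x$ then gives a solution, and we stop.

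Otherwise each vertex of $Y-c$ has degree 1 and forbidden value 0 or 1, or it has degree 2 and forbidden value 1. Thus $Y$ is an edge or a cycle. Exactly one or two orientations of $Y$ satisfy $Y-c$, because there is at least one and the direction of one edge determines all others. There are two cases.

- If two such orientations give $c$ different in-degrees, apply the tree procedure with root $c$ to the rest of $K$. One of the two orientations of $Y$ then satisfies $c$, and we stop.
- Otherwise fix one such orientation, delete $Y-c$, and subtract from $\varphi(c)$ the in-degree of $c$ in $Y$. The new instance is equivalent to the old one.

If only $c_0$ remains, a solution exists if and only if $\varphi(c_0)\neq0$. Each deletion takes time linear in the size of $Y$, and the tree procedure runs at most once. ∎

*Proof of Proposition 3.1.* Demand 1 is the same as forbidden value 0, and a smaller demand is the same as forbidden value $-1$. So the second statement follows from Lemma 3.2.

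In general, consider each component $Z$ of the subgraph induced by the light vertices. Contract $Z$ to one heavy vertex, deleting its inner edges. Give this vertex demand 0 if $Z$ by itself has a solution, and demand 1 otherwise. The resulting instance $K'$ is planar, and a solution of $K$ clearly induces one of $K'$.

Conversely, take a solution of $K'$. Reverse edges entering $Z$ until their number equals the demand of $Z$. This only helps their other endpoints, which are heavy in $K$. If the demand is 0, use a solution of $Z$. Otherwise exactly one edge enters $Z$, say at $c$. Orient $Z$ so that all vertices but $c$ are satisfied. As $Z$ has no solution, $c$ has in-degree $\varphi(c)$ within $Z$, and the entering edge makes it satisfied.

It remains to reduce $K'$ to PLANAR MATCHING. Put one vertex into $W$ for each edge of $K'$. Let $x$ have demand $r\ge1$ and incident edges $e_1,\dots,e_d$ in cyclic order. If $d<r$, we reject. Otherwise we add, for $1\le i\le r$, vertices $u_{i,0},\dots,u_{i,d}\in U$ and $w_{i,1},\dots,w_{i,d}\in W$. We write $w_{r+1,j}=e_j$ and add the edges
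$$u_{i,j-1}w_{i,j},\qquad w_{i,j}u_{i,j},\qquad u_{i,j}w_{i+1,j}\qquad(1\le i\le r,\ 1\le j\le d).$$
This is a grid with $e_1,\dots,e_d$ along its bottom side. Each grid point is split into a vertex $w_{i,j}$ with the left and upper edges and a vertex $u_{i,j}$ with the right and lower edges. So the whole graph is planar, and it has linear size because $r\le3$.

The grid of $x$ has $r$ more vertices in $U$ than in $W$, not counting $e_1,\dots,e_d$. A matching covering $U$ therefore matches at least $r$ of the $e_j$ into this grid. Directing these edges to $x$ gives a solution of $K'$.

Conversely, let $e_{j_1},\dots,e_{j_r}$ point to $x$, where $j_1>\dots>j_r$. For each $i$, take the edges $u_{i,j-1}w_{i,j}$ with $j\le j_i$ and the edges $u_{h,j_i}w_{h+1,j_i}$ with $h\ge i$. These follow $r$ disjoint paths in the grid. Matching each remaining $u_{i,j}$ to $w_{i,j}$ covers $U$. ∎

## 4 Connected and 2-Connected 3-Augmentations for a Fixed Embedding

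This section proves Statements 1 and 2 of Theorem 1.2. Its main lemma shows that the blocks of an embedded graph $G$ can be treated independently. The lemma also covers $k=3$, for use in Section 5.

Let $B$ be a block of $G$ with the inherited embedding. A face of $B$ is *heavy* if its interior contains a vertex of $G$, and *light* otherwise. A port incident with a bridge of $G$ is *pinned* to the face of $B$ that contains this bridge.

An *assignment* maps each port of $B$ to one of its two faces and respects the pins. For $k\in\{2,3\}$, it is *$k$-valid* if the following hold.

- **(V1)** No light face gets exactly one port, and every heavy face gets at least $k$ ports.
- **(V2)** If $k=3$, then for every 2-edge-cut of $B$ some face gets ports from both sides of the cut.

**Lemma 4.1.** *Let $k\in\{2,3\}$. Then $G$ has a $k$-connected 3-augmentation extending $\mathcal E$ if and only if every block has a $k$-valid assignment. Given the assignments, an augmentation can be computed in linear time.*

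*Proof.* Let $H$ be such an augmentation and $B$ a block. Assign each port to the face of $B$ containing its third edge in $H$. If a face $f$ contains vertices of $H$, then the edges joining them to $B$ form a cut, so $f$ gets at least $k$ ports. Otherwise $f$ is light and contains only chords, so it gets an even number of ports. This gives (V1).

If $k=3$, the two sides of a 2-edge-cut of $B$ are joined in $H$ by a path avoiding the cut. A shortest such path runs inside a single face of $B$, which gives (V2).

Conversely, suppose that all blocks have $k$-valid assignments. At each unpinned port, add a half-edge into the assigned face. At each single-vertex piece $v$, add $3-\deg_G(v)$ half-edges into the only face at $v$. In each face of $G$ that contains half-edges, join them at a new vertex, the *hub* of that face. We obtain a plane multigraph $H'$ in which all vertices of $G$ have degree 3.

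**Claim 4.2.** *Every hub has degree at least 2, and no cut of $H'$ with fewer than $k$ edges separates two vertices of $G$.*

*Proof.* Let $F$ be a face of $G$. If $F$ is incident with only one piece, then it is a light face of a block. Its hub, if present, has degree at least 2 by (V1).

Otherwise define a multigraph $L_F$ as follows. Its vertices are the pieces incident with $F$ and, if present, the hub of $F$. Its edges are the bridges of $G$ incident with $F$ and the edges at the hub.

A single-vertex piece has degree 3 in $L_F$. For a block $B$ in $L_F$, the face $f$ of $B$ that contains $F$ is heavy. All edges of $G$ leaving $B$ are bridges, and a bridge has the same face on both sides. Hence $F$ is the only face of $G$ inside $f$ that is incident with $B$. The degree of $B$ in $L_F$ is therefore the number of ports assigned to $f$, which is at least $k$.

The bridges form a forest on the pieces. So any set of $s\ge1$ pieces is left by at least $ks-2(s-1)\ge k$ edges of $L_F$. It follows that the hub exists and that $L_F$ is $k$-edge-connected. Moreover, $L_F-B$ is connected for every block $B$, since a component without the hub would be joined to $B$ by two bridges, closing a cycle in the forest.

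Now let a cut $S$ with $|S|<k$ separate two vertices of $G$. If it separates two vertices of one block $B$, then $k=3$ and $S$ is a 2-edge-cut of $B$. By (V2), two ports on different sides are assigned to the same face $f$. They are joined in $H'$ by a path that uses no edge of $B$: through the hub if $f$ is light, and through the corresponding graph $L_F-B$ if $f$ is heavy. This is a contradiction.

So every piece lies on one side of $S$. The incidence graph of faces and pieces is connected, so some face $F$ is incident with pieces on both sides. Then $S$ contains a cut of $L_F$, again a contradiction. ◁

Hubs are pairwise non-adjacent. For $k=2$, the claim thus shows that $H'$ is 2-edge-connected. Replace each hub of degree 2 by $K_4$ minus an edge, attached at its two vertices of degree 2. Apply wheel-extensions to the other hubs. The result is simple, cubic and 2-connected.

For $k=3$, replace each hub of degree 2 by an edge. By the claim, this creates no loop and the result is 3-edge-connected. Wheel-extensions at the other hubs give a cubic 3-edge-connected multigraph on more than two vertices. Such a graph is simple and 3-connected. ∎

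A face of a block is heavy exactly if the face of $G$ along it is incident with another piece. So all blocks, pins and heavy faces can be found in linear time.

*Proof of Statement 2.* For each block we form a planar orientation instance on its faces, with one edge for each unpinned port. A light face has forbidden value 1. A heavy face with $p$ ports pinned to it has demand $2-p$. The solutions are exactly the 2-valid assignments. If $G$ is connected, then $p\ge1$ for every heavy face. Now apply Proposition 3.1 and Lemma 4.1. ∎

*Proof of Statement 1.* We restate the reduction of [7, Section 5] as an orientation instance. Call a pair $(F,C)$ of a face and an incident component *required* if $F$ is also incident with another component. A connected augmentation has a new edge from $C$ into $F$ for every required pair.

Conversely, suppose that such half-edges can be added without exceeding degree 3. Join them within each face by a subcubic tree. Then fill each remaining free valency with an edge to a new copy of $K_4$ with one subdivided edge. This gives a connected 3-augmentation.

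Take all incident pairs $(F,C)$ as heavy vertices. Each degree-2 vertex of $C$ with distinct faces $F,F'$ gives an edge between $(F,C)$ and $(F',C)$. A pair has demand 1 if it is required and $C$ has no vertex of degree at most 2 whose only face is $F$. All other pairs have demand 0. The half-edges can be added if and only if this instance has a solution. As all demands are at most 1, Lemma 3.2 solves it in linear time. ∎

## 5 3-Connected 3-Augmentations for a Fixed Embedding

By Lemma 4.1, the next proposition implies Statement 3 of Theorem 1.2. Note that a 2-connected input is a single block without heavy faces.

**Proposition 5.1.** *For an embedded block $B$ on $n$ vertices, with given pins and heavy faces, we can find a 3-valid assignment, or conclude that there is none, in time $O(M(n))$. If no face is heavy, then time $O(n)$ suffices.*

If $B$ has no port, we only have to test the empty assignment. So we assume that $B$ has a port $\rho$, and we root $T$ at $\rho$.

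**Overview.** We first express (V1) and (V2) by local conditions on labels of the edges of $T$. We then compute bottom-up which labels each subtree can offer to its parent. At a core, the choices for all children interact. We can solve this step as an orientation instance, provided that the offers of each child have an exchange property. It then remains to show that cores and rings both preserve this property.

**Labelings.** In a *labeling*, the two ends of every tree edge *send* each other one integer for each of the two faces of that edge.

- For a light face, the two integers are equal and lie in $\{0,1\}$.
- For a heavy face, the two integers are non-negative and have sum 3.

Informally, a light face has value 1 if it joins the two sides of the tree edge. For a heavy face, the values say how many of the three required ports each side promises.

The *total* of a node for a face $f$ is the sum of the values it receives for $f$. For a ring with faces $f$ and $g$, let $A_f$ and $A_g$ be the sets of beads from which it receives a positive value for $f$ and for $g$, respectively. A labeling is *good* if the following hold.

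- **(L1)** Each port has a chosen face, respecting the pins. It sends 0 for its other face. For the chosen face it sends 1 if that face is light, and at most 1 if it is heavy.
- **(L2)** At each ring or core, the total differs from 1 for every light face of the skeleton, and is at least 3 for every heavy face of the skeleton.
- **(L3)** For every partition of the beads of a ring into two arcs, $A_f$ or $A_g$ meets both arcs.

Conditions (L2) and (L3) at a node stay true when it receives a larger value for a heavy face. We also use the following equivalent form of (L3).

- **(L3′)** Every bead lies in $A_f\cup A_g$, and $A_f,A_g$ do not form a partition into two arcs.

Indeed, an uncovered bead, taken as one arc, violates (L3). If all beads are covered and neither set meets both arcs of a partition, then the two sets are these arcs.

**Lemma 5.2.** *An assignment is 3-valid if and only if it consists of the chosen faces of a good labeling. If all faces are light, the same holds for 2-valid assignments and labelings satisfying (L1) and (L2).*

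*Proof.* Take a labeling satisfying (L1) and (L2), and assign each port to its chosen face. We claim that if $\mu$ sends $a$ to $\nu$ for $f$, then at least $a$ ports on the side of $\mu$ are assigned to $f$.

We use induction on the size of that side. The claim is clear if $\mu$ is a port. Otherwise (L2) shows that $\mu$ receives at least $a$ for $f$ from its neighbors other than $\nu$, and we apply induction to them.

By the claim and (L2), every heavy face gets at least three ports. A port assigned to a light face sends 1 and hence receives 1, so that face gets a second port. This proves (V1). By the claim and Lemma 2.2, (L3) implies (V2).

Conversely, take an assignment satisfying (V1) with $k=3$. Let $f$ be a face of the edge from $\mu$ to its parent. Let $x$ and $y$ count the ports assigned to $f$ inside and outside the subtree of $\mu$.

- If $f$ is light, $\mu$ sends 1 if $x,y\ge1$, and 0 otherwise.
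- If $f$ is heavy, $\mu$ sends 3 if $y=0$, and $\min(x,2)$ otherwise.

This determines the values sent by the parent. By (V1), every port, including $\rho$, sends 1 for its assigned face and 0 for the other. So (L1) holds.

For (L2), let $f$ be a face of $\operatorname{skel}(\mu)$. By (F), each branch of $T$ at $\mu$ that contains a port assigned to $f$ is attached by an edge with face $f$. If $f$ is light, the total is 0 when there is at most one such branch, and at least 2 otherwise.

Let $f$ be heavy. Let $x_i$ count the ports assigned to $f$ in the subtree of the $i$-th child, let $x=\sum x_i$, and let $y$ count the remaining ones. We are done if some child sends 3, so assume that child $i$ contributes $\min(x_i,2)$ for all $i$.

- If $y\ge1$, the parent sends $3-\min(x,2)$, and the children together send at least $\min(x,2)$.
- If $y=0$, then $x\ge3$. As no child sends 3, at least two $x_i$ are positive. So the children together send at least 3.

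Finally, assume (V2) and partition a ring into two arcs. Some face $f$ gets ports from beads in both arcs, and by (F) it is a face of the ring. Whenever both sides of a tree edge contain ports assigned to $f$, both ends send a positive value for $f$. So $A_f$ meets both arcs, which proves (L3).

Condition (L3) was used only for (V2), and vice versa. Without heavy faces, (V1) does not depend on $k$. This gives the second statement. ∎

**Offers and Gadgets.** Let $\mu\ne\rho$ be a node whose parent edge has faces $f$ and $g$. Consider the labelings of this edge and of the subtree of $\mu$ that satisfy (L1)–(L3) at all nodes of the subtree. The *offer set* $O(\mu)$ consists of the pairs $(a,b)$ that $\mu$ sends to its parent for $(f,g)$ in such labelings. It has at most 16 elements.

We call a set $O$ of such pairs *tame* if the following two conditions hold whenever $f$ is heavy, and the symmetric conditions hold whenever $g$ is heavy.

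- **(T1)** If $(a,b)\in O$ and $a\ge1$, then $(a-1,b)\in O$.
- **(T2)** If $(a,b),(a',b')\in O$, $a\ge1$ and $|b-b'|=1$, then $(a-1,b')\in O$.

Condition (T2) is the exchange property: a feasible unit change for one face costs at most one unit for the other.

Every offer set satisfies (T1). For ports this is part of (L1), and for other nodes sending less means receiving more. The offer set of a port lies in $\{0,1\}^2$, so for ports (T1) implies (T2).

An element of $O$ is *maximal* if it cannot be increased within $O$ in the coordinate of a heavy face. Suppose that $O$ is tame and both faces are heavy. Let $(a,b)$ and $(a',b')$ be consecutive maximal elements with $a>a'$ and $b<b'$. Then $(a',b+1)\in O$ by (T1), and $(a-1,b+1)\in O$ by (T2). Hence $a'=a-1$, and symmetrically $b'=b+1$. We record this:

**(D)** If both faces are heavy, the maximal elements of a non-empty tame set are $(a,b),(a-1,b+1),\dots,(a-c,b+c)$ for some $a,b,c$.

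A *gadget* is a multigraph with two terminals $f,g$ whose other vertices are light, and which stays planar when an edge $fg$ is added. Consider the orientations that satisfy all its non-terminals. The gadget *realizes* the set of in-degree pairs of $(f,g)$ in these orientations.

**Lemma 5.3.** *The maximal elements of a non-empty tame set form a translate, by a non-negative vector, of a set realized by a gadget of constant size.*

*Proof.* If both faces are heavy, take $c$ parallel edges between $f$ and $g$, with $c$ as in (D). Otherwise the maximal elements form a translate of a subset of $\{0,1\}^2$. This is trivial for two light faces and follows from (T2) if exactly one face is heavy. Up to translation, the following table lists all non-empty subsets. Here $ab$ stands for $(a,b)$.

| set | gadget |
|---|---|
| $\{00\}$, $\{00,10\}$, $\{00,01\}$, $\{0,1\}^2$ | a pendant vertex with $\varphi=-1$ at neither, one or both terminals |
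| $\{10,01\}$ | an edge $fg$ |
| $\{00,11\}$ | a path $f,w,g$ with $\varphi(w)=1$ |
| all but $11$; all but $00$ | a path $f,w,g$ with $\varphi(w)=0$; $\varphi(w)=2$ |
| all but $10$; all but $01$ | a path $f,w,w',g$ with $\varphi(w')=1$ and $\varphi(w)=0$; $\varphi(w)=2$ |

To verify the paths, let the terminals have in-degrees $(a,b)$. Then $w$ has in-degree $2-a-b$ on the short path and $1-a+b$ on the long path. ∎

**Computing an Offer Set.** In the next two lemmas, the offer sets of all children of $\mu$ are assumed to be known, non-empty and tame. We write $s$ for the size of $\operatorname{skel}(\mu)$, and $f,g$ for the faces of the parent edge.

**Lemma 5.4.** *If $\mu$ is a core, then $O(\mu)$ is tame and can be computed in time $O(M(s))$. If no face is heavy, then time $O(s)$ suffices.*

*Proof.* We may assume that every child sends a maximal element of its offer set. Take the faces of $\operatorname{skel}(\mu)$ as vertices. For each child, insert its gadget from Lemma 5.3 between its two faces. The gadgets follow edges of the dual of the skeleton, so the resulting multigraph $K$ is planar.

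Fix a pair $(a,b)$ to be sent to the parent. For each face $h$, let $c_h$ be the sum of the $h$-coordinates of the translation vectors and of the value received from the parent for $h$, if any. Give $h$ forbidden value $1-c_h$ if it is light, and demand $3-c_h$ if it is heavy. By (L2), this instance $K(a,b)$ has a solution if and only if $(a,b)\in O(\mu)$. Proposition 3.1 gives the running time.

For (T2) we use the standard argument of reversing a trail. Let $f$ be heavy, and let $D$ and $D'$ solve $K(a,b)$ and $K(a',b')$, where $a\ge1$ and $|b-b'|=1$. Consider $K(a-1,b')$. In this instance, $D'$ satisfies all vertices except possibly $f$. The orientation $D$ satisfies $f$ with one unit to spare, and it violates at most the vertex $g$.

We modify $D$ while maintaining the following invariant: at most one vertex $x$ is violated, $x\neq f$, and if $x$ is heavy, then it is short by exactly one.

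Since $D'$ satisfies $x$, there is an edge at $x$ on which $D$ and $D'$ differ and whose reversal moves the in-degree of $x$ towards its value in $D'$. Reverse this edge in $D$. Now $x$ is satisfied, and only the other endpoint may have become violated. If that endpoint is $f$, the spare unit keeps it satisfied and we stop.

Each step decreases the number of edges on which $D$ and $D'$ differ. So the process ends with a solution of $K(a-1,b')$. ∎

At a ring, a unit change may produce a partition that is forbidden by (L3′). We show that whenever (T2) is at risk, a harmless change is available.

**Lemma 5.5.** *If $\mu$ is a ring, then $O(\mu)$ is tame and can be computed in time $O(s)$.*

*Proof.* Number the beads $0,1,\dots,m$ in cyclic order, where bead 0 belongs to the parent. Let $O_i$ be the offer set of child $i$. A *witness* for $(a,b)$ is a choice of pairs $(a_i,b_i)\in O_i$ such that (L2) and (L3) hold at $\mu$ when $\mu$ sends $(a,b)$ to its parent. All sums below range over $i=1,\dots,m$. By (L2), every witness satisfies
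$$\sum a_i\ge a\qquad\text{and}\qquad\sum b_i\ge b. \tag{1}$$

To find a witness, scan the beads in order and exclude the pair $(0,0)$ at every bead. Record the following data:

- both totals so far, capped at 3;
- whether a bead in $A_f\cap A_g$ has occurred;
- if not, the set containing the last bead and the number of changes between $A_f$ and $A_g$, capped at 3.

Condition (L3′) holds if and only if some bead lies in both sets or the number of changes is neither 1 nor 2. There are constantly many states, so dynamic programming takes linear time.

Now let $f$ be heavy and suppose that (T2) fails. By (T1), there are $(a,b),(a',b')\in O(\mu)$ with
$$|b-b'|=1,\qquad a'\le a-2,\qquad (a'+1,b')\notin O(\mu).$$
In particular $a'\le1$. If $\mu$ sends $(a',b')$, then bead 0 contributes $3-a'\ge2$ for $f$, and lowering this by one does not change $A_f$. So a witness for $(a',b')$ whose first coordinates sum to more than $a'$ would also be a witness for $(a'+1,b')$. Therefore:

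**(†)** In every witness for $(a',b')$, the first coordinates have sum exactly $a'$.

Fix a witness $(a_i,b_i)_i$ for $(a,b)$. Among the witnesses $(a_i',b_i')_i$ for $(a',b')$, fix one that maximizes $\sum b'_i$. By (†) and this choice, each $(a_i',b_i')$ is maximal in $O_i$. From now on, $A_f$, $A_g$ and the totals refer to this second witness.

**Claim 5.6.** *Every child $i$ satisfies $a_i+b_i\le a'_i+b'_i$. If $a_i>a'_i$, then $(a'_i+1,b'_i-1)\in O_i$.*

*Proof.* If $g$ is heavy, this follows from (D). So let $g$ be light.

If $b_i=b'_i$, then $a_i\le a'_i$ by maximality.

If $(b_i,b'_i)=(0,1)$, then (T2) and maximality give $a_i\le a'_i+1$. In case of equality, $(a'_i+1,b'_i-1)=(a_i,b_i)\in O_i$.

Finally, let $(b_i,b'_i)=(1,0)$. Then $a'_i\ge1$ by (L3′). So $a'_i=a'=1$ by (†), and $a=3$. The claim holds if $a_i=0$, so suppose $a_i\ge1$. Then $(1,1)\in O_i$ by (T1). By (T2) and maximality we have $a_i\le2$, so by (1) there is another child. That child lies outside $A_f$ by (†), and hence in $A_g$. Replacing $(a'_i,b'_i)=(1,0)$ by $(1,1)$ therefore gives a total of at least 2 for $g$, and it preserves (L3). We obtain a witness with larger $\sum b'_i$, a contradiction. ◁

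By the claim, (†) and (1),
$$\sum b'_i\ \ge\ \sum(a_i+b_i)-a'\ \ge\ a+b-a'\ \ge\ b+2.$$
If $g$ is light, its total is thus at least $b'+b+2=3$. If $g$ is heavy, its total is at least $(3-b')+b+2\ge4$. In both cases, (L2) survives the loss of one unit for $g$.

Let $I=\{i: a_i>a'_i\}$. For $i\in I$, the *move at $i$* replaces $(a'_i,b'_i)$ by $(a'_i+1,b'_i-1)$. A move preserves (L2), and all beads stay covered. By (†), the result is not a witness. So (L3′) fails, which means:

**(‡)** Every single move turns $A_f,A_g$ into a partition into two arcs.

In particular, the move at $i$ removes $i$ from $A_g$, so $b'_i=1$. The claim then gives $a_i=a'_i+1$ for all $i\in I$. Since $\sum(a_i-a'_i)\ge2$, there are distinct $i,j\in I$. A bead in $A_f\cap A_g$ would stay in both sets under one of these two moves, contrary to (‡). So $A_f$ and $A_g$ partition the beads, with $0\in A_f$ and $i,j\in A_g$.

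By (†) we have $|A_f|\le2$, and by (L3′) the set $A_f$ is not an arc. So $A_f$ consists of two non-adjacent beads. By (‡), both $A_f\cup\{i\}$ and $A_f\cup\{j\}$ are arcs. Hence each of $i$ and $j$ is adjacent to both beads of $A_f$, and the ring has exactly these four beads. The total for $g$ is then $b'_i+b'_j=2$, but we showed that it is at least 3. This contradiction proves (T2). ∎

*Proof of Proposition 5.1.* Compute the offer sets bottom-up, and store for each offer a choice of offers of the children that yields it. If some offer set is empty, there is no good labeling. Otherwise all offer sets are tame by induction, so Lemmas 5.4 and 5.5 apply at every ring and core.

A good labeling exists if and only if the child of $\rho$ has an offer that is compatible with (L1) at $\rho$. In that case we recover the labeling top-down, and Lemma 5.2 gives a 3-valid assignment. The skeletons have total size $O(n)$. So the running time is $O(M(n))$, and $O(n)$ if no face is heavy. ∎

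## 6 2-Connected and 3-Connected 3-Augmentations for Variable Embeddings

We now prove Statements 4 and 5 of Theorem 1.2. The case $k=3$ of the next proposition is Statement 5.

**Proposition 6.1.** *Let $k\in\{2,3\}$, and let $G$ be a 2-connected planar subcubic graph. In linear time we can compute a $k$-connected 3-augmentation of $G$ or conclude that there is none.*

*Proof.* If $G$ is cubic, we test whether it is $k$-connected, using Lemma 2.2. Otherwise we root $T$ at a port. In every embedding, all faces are light and no port is pinned. For $k=2$, we omit (L3) throughout.

Direct the cycle of each ring. In every embedding the ring then has a left and a right face, and we list the values on its tree edges in this order. With this convention, the conditions at ports and rings do not depend on the embedding. The condition at a core depends only on the mirror image chosen for that core.

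These choices are independent. By Lemmas 4.1 and 5.2, we thus need a labeling that satisfies the conditions at all ports and rings, and satisfies (L2) at each core for at least one of its mirror images.

We run the algorithm of Section 5 with one change: at each core we take the union of the offer sets for the two mirror images. As all faces are light, every set of offers is tame, so Lemma 5.3 still applies. Each node takes time linear in the size of its skeleton. Tracing back gives an embedding and a $k$-valid assignment, and Lemma 4.1 gives the augmentation. ∎

*Proof of Statement 4.* We use the reduction to blocks from [7, Section 4]. Two conditions are clearly necessary: every block has a 2-connected 3-augmentation, and no component is cubic unless $G$ is connected. We test them in linear time with Proposition 6.1.

If they hold, take disjoint augmentations of all pieces, using $K_4$ for single vertices. Two disjoint 2-connected planar cubic graphs with edges $uu'$ and $vv'$ can be merged by replacing these edges with $uv$ and $u'v'$. The result is again 2-connected, planar and cubic.

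Insert the bridges $uv$ of $G$ one by one in this way, choosing $uu'$ and $vv'$ outside $E(G)$. Such edges exist because $uv$ is still missing. Finally, merge the augmentations of different components along any edges outside $E(G)$. Each merge takes constant time. ∎

## 7 A Reduction from Planar Matching

It remains to show that the three entries "matching" in Table 1 are as hard as PLANAR MATCHING.

*Proof of Theorem 1.3.* Let $N$ be a plane bipartite graph with classes $U,W$ and at least four vertices.

We first make $N$ subcubic by the usual vertex splitting. Replace each vertex $x$ of degree $d\ge4$ by a path $x_1,y_1,x_2,\dots,y_{d-1},x_d$. The $x_i$ belong to the class of $x$ and inherit one edge each, in cyclic order. The $y_i$ belong to the other class.

Consider a matching that covers $U$. If $x\in U$, it uses at least one inherited edge. If $x\in W$, it uses at most one. Moreover, the path minus any one $x_i$ has a perfect matching. So the new instance is equivalent to the old one.

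Put $r(u)=1$ for $u\in U$, and $r(w)=\max(0,\deg(w)-1)\le2$ for $w\in W$. An orientation meets these demands if and only if every $u$ has an incoming edge and every $w$ has at most one outgoing edge. Such an orientation exists if and only if some matching covers $U$, and each is easily obtained from the other.

Add edges to $N$ to obtain a simple triangulation, and let $R$ be its dual. Then $R$ is cubic and 3-connected, with a face $f_x$ for each vertex $x$ of $N$. For $k\in\{2,3\}$, we build an embedded graph $G$ from $R$ in three steps.

1. Subdivide the dual edge of each edge of $N$ once.
2. For each $x$, choose $k-r(x)\le3$ distinct edges of $R$ on the boundary of $f_x$. Put one further subdivision vertex on each of them, and join it to a new vertex of degree 1 inside $f_x$.
3. If $k-r(x)=0$, put an isolated vertex into $f_x$.

For $k=3$ the last step never applies, so $G$ is connected.

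The only block of $G$ is a subdivision of $R$. All its faces are heavy, exactly $k-r(x)$ ports are pinned to $f_x$, and the unpinned ports correspond to the edges of $N$. So the assignments satisfying (V1) correspond to the orientations of $N$ that meet the demands.

For $k=3$, condition (V2) follows from (V1). Indeed, one side of any 2-edge-cut consists of subdivision vertices of a single edge of $R$. Take one of them, and let $f$ be its assigned face. At most two ports on this side are assigned to $f$, one pinned and one unpinned. So $f$ also gets a port from the other side.

By Lemma 4.1, $G$ has a $k$-connected 3-augmentation extending its embedding if and only if $N$ has a matching covering $U$. Constructing $G$ and reading off the matching both take linear time. ∎

## 8 Discussion and Open Problems

Together with the hardness result of [7], Theorems 1.2 and 1.3 classify every entry of Table 1. Unless $\mathrm P=\mathrm{NP}$, hardness for $k=3$ needs both a free embedding and an input that is not 2-connected.

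We do not obtain linear time for the three entries "matching". A linear-time algorithm for any one of them would give one for PLANAR MATCHING, and hence for the other two. Whether such an algorithm exists is open.

It is also natural to ask whether the NP-complete case is fixed-parameter tractable in the number of bridges. The proof of Proposition 6.1 does not extend directly, because a union of two tame sets need not be tame when a face is heavy.

Finally, our results do not settle the question that motivated [7], namely whether 3-edge-colorability of planar graphs can be decided in polynomial time. A positive answer would follow from Grötzsch's conjecture that a 2-connected planar subcubic graph is 3-edge-colorable unless it has exactly one vertex of degree 2. The cases of two and three such vertices are covered by the recent theorem of Inoue et al. on apex cubic graphs [10].
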